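\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The threshold for short curves]
{The sharp threshold for short curves in a fatgraph cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{decorated Teichm\"uller space, fatgraph, screen, short geodesic}
\subjclass{Primary 32G15; Secondary 30F60, 57K20}

\begin{abstract}
Penner and McShane showed that the multicurves pinched by degenerations within a cell of decorated Teichm\"uller space are the boundaries of screens. We determine how short curves must be for screens to control them. If every component of a multicurve is shorter than $2\arccosh 2$ at a single point of a cell, then the multicurve lies in the boundary of a screen and can be pinched within the cell. This constant is optimal on every surface of positive genus. On the sphere with $s$ punctures the optimal constant is $2\arccosh(1+\sec\frac{\pi}{s-1})$. We also find the asymptotically sharp gap between the short curves and all others which forces the short curves to be the entire boundary of a screen.
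\end{abstract}

\maketitle

\section{Introduction}

Fix an oriented surface $F=F_g^s$ of genus $g$ with $s\geq1$ punctures and negative Euler characteristic, other than $F_0^3$. A point of its decorated Teichm\"uller space is a marked complete hyperbolic structure of finite area together with a horocycle about each puncture. This space is divided into cells indexed by the isotopy classes of fatgraph spines $G$ of $F$ with all valences at least three \cite{BE,P87}. We write $C(G)$ for the closed cell of $G$. A {\it multicurve} is a possibly empty set of distinct isotopy classes of essential, non-peripheral simple closed curves which can be realized disjointly.

Penner and McShane \cite{PM} asked which multicurves can be short in $C(G)$. Their answer uses the following notions. A subset $A$ of the set $E$ of edges of $G$ is {\it recurrent} if the subgraph $G_A$ that it spans has no univalent vertex. In that case $\partial A$ is the multicurve formed by the non-peripheral boundary curves of a regular neighborhood of $G_A$. A {\it screen} on $G$ is a family $\cA$ of recurrent sets such that $E\in\cA$, two members are nested whenever their subgraphs meet, and no member is the union of the members it properly contains.\footnote{In \cite{PM} two members must be nested when they share an edge, which is the same condition for trivalent $G$. In general shared vertices must count too, since otherwise $\partial\cA$ could contain two loops crossing at a four-valent vertex.} Its {\it boundary} is $\partial\cA=\bigcup_{A\in\cA}\partial A$.

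The main theorem of \cite{PM} says that $C(G)$ is asymptotic to a stable curve with pinch curves $K$ exactly when $K=\partial\cA$ for a screen $\cA$ on $G$. It has been extended to partially decorated surfaces \cite{P12}. Penner \cite{P13} described the limit points of a cell in Thurston's boundary, and LaFountain and Penner \cite{LP} identified the pinch curves from the rates at which simplicial coordinates vanish. All of these results concern limits, and they leave open:

\begin{question}\label{quest}
How short must curves be, at a single point of $C(G)$, in order to be governed by a screen?
\end{question}

Our main result gives the exact answer on every surface. Define $L(F)>0$ by
$$
\cosh\frac{L(F)}2=
\begin{cases}
2&\text{if }g\geq1,\\[2pt]
1+\sec\dfrac{\pi}{s-1}&\text{if }g=0,
\end{cases}
$$
so that $L(F)\geq2\arccosh2=2.63\ldots$ in all cases. Let $A(K)$ be the set of edges traversed by the efficient (that is, non-backtracking) edge-paths of the curves in $K$.

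\begin{theorem}\label{main}
For any fatgraph spine $G$ of $F$ and any multicurve $K$, the following are equivalent:
\begin{enumerate}
\item[i)] at some point of $C(G)$, every curve of $K$ has length less than $L(F)$;
\item[ii)] for each $\epsilon>0$, at some point of $C(G)$ every curve of $K$ has length less than $\epsilon$;
\item[iii)] $K\subseteq\partial\cA$ for some screen $\cA$ on $G$;
\item[iv)] every non-empty $K'\subseteq K$ contains a curve of $\partial A(K')$.
\end{enumerate}
For every $F$, the statement becomes false if $L(F)$ is replaced by a larger number.
\end{theorem}

To obtain equality in iii), one must also control the curves outside $K$. Say that $K$ is {\it $(\epsilon,\delta)$-short} in $C(G)$ if at some point of $C(G)$ the curves of $K$ have length less than $\epsilon$ and all other simple closed geodesics have length at least $\delta$. Put $\delta_0=2\arcsinh1=1.76\ldots$.

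\begin{theorem}\label{gap}
Let $0<\delta\leq\delta_0$.
\begin{enumerate}
\item[a)] The boundary of any screen on $G$ is $(\epsilon,\delta)$-short in $C(G)$ for every $\epsilon>0$.
\item[b)] Suppose that $g=0$ or $F=F_1^1$, and that $\epsilon\leq L(F)$. Then every multicurve that is $(\epsilon,\delta)$-short in $C(G)$ is the boundary of a screen on $G$.
\item[c)] For any other $F$, put $N=2g-3+s$, and let $\epsilon_F(\delta)$ be the supremum of those $\epsilon$ for which the conclusion of {\rm b)} holds for all $G$. Then $\epsilon_F(\delta)\geq\frac1{25}(\delta/400)^N$, and
$$\epsilon_F(\delta)\sim4\,(\delta/4)^N\quad\text{as }\delta\to0.$$
Moreover $\epsilon_F(\delta)<\delta$ for all small $\delta$.
\end{enumerate}
\end{theorem}

Letting $\epsilon\to0$ with $\delta$ fixed recovers the theorem of \cite{PM}, which our proofs do not use. The question posed there is worded with a single cutoff $\epsilon=\delta$. Theorem~\ref{gap} shows that screens answer it in that literal form, for all $\epsilon\leq\delta_0$, when $g=0$ or $F=F_1^1$, and that two cutoffs are needed on every other surface.

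\begin{example}
Let $G$ be a trivalent spine of $F_1^1$. The only curves satisfying iv) are the three simple cycles of $G$. Every other simple closed geodesic therefore has absolute trace at least $4$ throughout $C(G)$. The value $4$ is attained at the lambda lengths $(1,1,\sqrt2)$. The same constant arises in the work of Gauglhofer and Parlier \cite{GP} on pairs of geodesics that cross twice.
\end{example}

\begin{example}
On $F_0^4$ and $F_0^5$ the thresholds correspond to the traces $6$ and $2+2\sqrt2$, and they decrease to $4$ as $s$ grows. The extremal multicurves that we construct are pants decompositions. A single separating curve, on any surface, can be pinched in $C(G)$ as soon as its absolute trace is less than $6$ somewhere in $C(G)$; see Proposition~\ref{lower}.
\end{example}

We work with the distance to the horocycles, following Bowditch and Epstein \cite{BE}. Each side of a closed geodesic receives a positive number which measures how close the horocycles come on that side. When two sides run together in $G$, these numbers satisfy a linear inequality whose coefficients depend only on the lengths of the geodesics ($\S$5). The constant $L(F)$ then comes from a maximum principle in positive genus, and from the largest eigenvalue of a path in genus zero ($\S$6). Theorem~\ref{gap} is proved in $\S$7. To realize a screen ($\S$4) we use the path of lambda lengths introduced in \cite{PM}, for which we prove explicit estimates.

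\section{Fatgraphs and multicurves}

The spine $G$ is dual to a family of ideal {\it arcs}, one for each edge, which cut $F$ into {\it polygons}, one for each vertex. A {\it chord} is one of these arcs or a diagonal of one of these polygons. Choose a hyperbolic structure and take all chords and curves to be geodesic. Chords are then simple, and the efficient edge-path of a curve lists the arcs that it crosses. We use the same words for lifts to the hyperbolic plane $\HH$.

Let $K$ be a multicurve. We shall twice use the following remark: {\it if two lifts of curves of $K$ meet a polygon, then some chord of that polygon crosses both.} Indeed, the lifts bound disjoint half-planes, each of which contains a vertex of the polygon at infinity.

A {\it side} $\sigma$ of $K$ is a curve of $K$ with a transverse orientation, and $\bar\sigma$ denotes the opposite side. A lift $\tilde\sigma$ is a transversely oriented line. The half-plane into which it points is {\it in front} of it, and the other is {\it behind} it. Two sides $\sigma,\tau$, possibly equal, {\it touch in $K$} if some chord contains a compact segment with interior disjoint from $K$ such that $\sigma$ points into the segment at one end and $\tau$ does so at the other. A side is {\it free in $K$} if it touches no side. These notions depend only on the cyclic order of points at infinity, and hence not on the hyperbolic structure. Consider the condition
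\begin{equation}\label{star}
\text{every non-empty $K'\subseteq K$ has a side that is free in $K'$.}\tag{$*$}
\end{equation}

\begin{lemma}\label{free}
Condition \eqref{star} implies condition {\rm iv)} of Theorem~\ref{main}, and {\rm iv)} implies {\rm iii)}.
\end{lemma}

\begin{proof}
Let $\sigma$ be a side of $\gamma$ that is free in $K'$, and let $\tilde\sigma$ cross a polygon. Suppose that an arc of this polygon lying in front of $\tilde\sigma$ were crossed by a lift of a curve of $K'$. A chord would then cross both lifts, and $\sigma$ would touch the next side met along that chord. Hence no edge of $A(K')$ is incident on the edge-path of $\gamma$ from the side $\sigma$, which means that $\gamma\in\partial A(K')$.

Given iv), enumerate $K=\{\gamma_1,\dots,\gamma_k\}$ so that $\gamma_i\in\partial A(K_i)$, where $K_i=\{\gamma_i,\dots,\gamma_k\}$. The sets $E\supseteq A(K_1)\supseteq\dots\supseteq A(K_k)$ are recurrent and form a screen whose boundary contains $K$.
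\end{proof}

Suppose that the components of $F-K$ are ordered as $Y_1,\dots,Y_n$. Call a side $\sigma$ {\it low} if $\sigma$ points into $Y_i$ and $\bar\sigma$ points into $Y_j$ with $i\leq j$.

\begin{lemma}\label{order}
If there is an ordering for which no low side touches a low side, then $K$ is the boundary of a screen.
\end{lemma}

\begin{proof}
Let $K_0$ be the union of the curves of $K$ having the same component on both sides. For $1\leq j\leq n$, put
$$Z_j=K_0\cup\overline Y_{j+1}\cup\dots\cup\overline Y_n .$$
The frontiers of these sets together make up $K$, and each component of the preimage $\tilde Z_j\subset\HH$ is convex.

We claim that no polygon meets two components of $\tilde Z_j$. Otherwise it meets a frontier line of each, so some chord contains a segment with endpoints in $\tilde Z_j$ and interior disjoint from $\tilde Z_j$. The lifts of $K$ cut this segment into pieces, each lying over some $Y_i$ with $i\leq j$. For a piece with least $i$, the two sides pointing into it are low and they touch. This proves the claim.

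Let $A_j$ be the set of edges whose dual arcs meet $Z_j$. If $Z_j$ meets a polygon, then it contains either the polygon or a curve crossing it, so $A_j$ is recurrent. By the claim, $Z_j$ consists of one convex piece for each vertex of $G_{A_j}$, and these are glued along one interval or point for each edge of $A_j$. Thus $G_{A_j}$ may be drawn as a spine of $Z_j$, and $\partial A_j$ is the frontier of $Z_j$. The non-empty sets among $E\supseteq A_1\supseteq\dots\supseteq A_n$ form the required screen.
\end{proof}

\begin{corollary}\label{separating}
If $K$ satisfies \eqref{star} and each of its curves separates $F$, then $K$ is the boundary of a screen.
\end{corollary}

\begin{proof}
Enumerate $K$ so that $\gamma_i$ has a side $\sigma_i$ that is free in $K_i=\{\gamma_i,\dots,\gamma_k\}$. The dual graph of $K$ is a tree, and every orientation of a tree is acyclic. We may therefore order the components of $F-K$ so that the low sides are exactly the $\sigma_i$. If $\sigma_i$ and $\sigma_j$ touched in $K$ with $i\leq j$, they would touch in $K_i$.
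\end{proof}

\section{Coordinates}

We use the standard model in which a point of $\HH$ is a positive definite quadratic form $Q$ of determinant one on ${\mathbb R}^2$, and a horocycle is a non-zero vector $u$ up to sign. The signed distance from $Q$ to $u$ is $\log Q(u)$. The {\it lambda length} of two horocycles, which is the exponential of half their signed distance, is $\lambda(u,v)=|\det(u,v)|$.

Fix a transversely oriented line, parametrized by arc length. A horocycle $u$ not centered at one of its endpoints is in front of it or behind it according to the position of the center. Let $\log P(u)$ be the signed distance from the line to $u$, and let $a(u)$ be the foot of the perpendicular from the center of $u$.

\begin{lemma}\label{formulas}
{\rm a)} If $Q$ has foot $b$ and signed distance $r$ from the line, counted positive in front, then
$$Q(u)=P(u)\bigl(\cosh r\cosh(b-a(u))\mp\sinh r\bigr),$$
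with the upper sign when $u$ is in front.

{\rm b)} We have $\lambda(u,v)^2=P(u)P(v)\sinh^2\frac{a(u)-a(v)}2$ if $u,v$ are both in front or both behind. Otherwise the same formula holds with $\cosh$ in place of $\sinh$.

{\rm c)} If $p$ is a positive combination of independent vectors $u,v$, then $\lambda(u,v)\,p=\lambda(p,v)\,u+\lambda(u,p)\,v$.
\end{lemma}

\begin{proof}
In a suitable basis,
$$Q(x,y)=(e^bx^2+e^{-b}y^2)\cosh r-2xy\sinh r$$
and $u=\sqrt{P/2}\,(e^{-a/2},\pm e^{a/2})$. Parts a) and b) follow by substitution, and c) is Cramer's rule.
\end{proof}

Given a decorated hyperbolic structure, let $\cB$ be the set of lifts of its horocycles, and put
$$m(Q)=\min_{u\in\cB}Q(u),\qquad f=\log m.$$
Locally this is a minimum over a finite set, and $f$ descends to a $1$-Lipschitz function on $F$. A horocycle $u\in\cB$ is {\it nearest} to $Q$ if $Q(u)=m(Q)$. The set of points to which $u$ is nearest is an intersection of half-planes, and hence is convex.

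Since $Q(u)$ is a constant multiple of the Minkowski pairing, the convex hull construction takes the following form.

\begin{theorem}[\cite{EP,P87}; see also \cite{BE,P12}]\label{cells}
{\rm a)} At each point of $C(G)$, every polygon in $\HH$ has a {\rm center}, that is, a point of $\HH$ to which the horocycles at all its vertices are nearest.

{\rm b)} Every decorated structure lies in a cell $C(G)$ such that any two horocycles nearest to a common point are at the ends of a chord.

{\rm c)} Triangulate the polygons of $G$ by diagonals. To an arc or diagonal lying between triangles with lambda lengths $(a,b,e)$ and $(c,d,e)$, where $e$ is its own lambda length, assign the {\rm simplicial coordinate}
$$\frac{a^2+b^2-e^2}{abe}+\frac{c^2+d^2-e^2}{cde}.$$
Any positive lambda lengths on the triangulation determine a decorated structure. It lies in $C(G)$ if and only if the simplicial coordinates are non-negative on the arcs and zero on the diagonals.
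\end{theorem}

\begin{lemma}\label{cross}
At a point of $C(G)$, let $u,v\in\cB$ be the ends of a chord. Let $p\in\cB$, and let $q$ be any horocycle such that the geodesic $pq$ crosses $uv$. Then $\lambda(q,p)\geq\min\{\lambda(q,u),\lambda(q,v)\}$.
\end{lemma}

\begin{proof}
Choose signs so that $\det(q,\cdot)$ is positive on $u,v,p$. The crossing means that $p=\alpha u+\beta v$ with $\alpha,\beta>0$. At the center $Q$ of a polygon containing the chord we have $Q(p)\geq Q(u)=Q(v)$. Since $\sqrt Q$ is a norm, $\alpha+\beta\geq1$. Now apply $\det(q,\cdot)$.
\end{proof}

We also need the Collar Lemma \cite[Chapter 4]{Bu}. Put
$$w(\ell)=\log\coth\frac\ell4,$$
so that $\sinh w=1/\sinh\frac\ell2$ and $\cosh w=\coth\frac\ell2$. The {\it collar} of a simple closed geodesic of length $\ell$ is its open $w(\ell)$-neighborhood, and a {\it cusp region} is the open region bounded by a horocycle of length $2$. The collars of the curves of a multicurve and the cusp regions are embedded and pairwise disjoint. The primitive closed geodesics shorter than $\delta_0$ form a multicurve. Outside their collars and the cusp regions, the injectivity radius is at least $\delta_0/2$.

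\section{Screens}

Let $\cA$ be a screen. Let $d(e)$ be the number of members other than $E$ that contain the edge $e$, and put $A_k=\{e:d(e)\geq k\}$. Then $A_k$ is the union of those members that are properly contained in exactly $k$ others, and these have disjoint subgraphs. Hence each $A_k$ is recurrent, and $\partial\cA=\bigcup_k\partial A_k$. As in \cite{PM}, we give the edge $e$ the lambda length $t^{d(e)}$ and fill in the polygons as cyclic polygons.

\begin{proposition}\label{realize}
For each $t>4$, there is a point of $C(G)$ at which the curves of $\partial\cA$ have length at most $8|E|t^{-1/2}$ and all other simple closed geodesics have length at least $\delta_0$.
\end{proposition}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the values of $t^{d(e)}$ on the half-edges at a vertex, in cyclic order. Their maximum is attained at least twice by recurrence, and $n\geq3$. By continuity there is $R>\max\lambda_j$ such that the angles $\theta_j=\arcsin(\lambda_j/R)$ sum to $\pi$. The vectors
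$$u_j=\sqrt R\,(\cos\phi_j,\sin\phi_j),\qquad\phi_j=\theta_1+\dots+\theta_j,$$
span a decorated ideal polygon with lambda lengths $\lambda_j$. The form $x^2+y^2$ takes the value $R$ on each $u_j$, and it lies inside the polygon because $2\theta_j<\pi$. Glue these polygons according to $G$, matching the horocycles.

The numbers $\lambda(u_i,u_j)=R|\sin(\phi_i-\phi_j)|$ are the distances between the vertices of a Euclidean polygon inscribed in a circle of diameter $R$. A term $(a^2+b^2-e^2)/abe$ is $2/e$ times the cosine of the Euclidean angle opposite $e$. The two angles opposite a diagonal are supplementary, and the angle opposite $\lambda_j$ is $\theta_j<\pi/2$. By Theorem~\ref{cells}c) we have a point of $C(G)$. The center of each polygon is the unique point equidistant from its horocycles, namely the one just found.

Join each center to the vertices of its polygon, and by perpendiculars to its arcs. This cuts $F$ into $4|E|$ triangles with one ideal vertex each, and the perpendiculars form a copy of $G$. By convexity, the horocycle at the ideal vertex is nearest throughout such a triangle. In the upper half-plane with this horocycle at height one, the triangle is
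$$0\leq x\leq\sqrt{\lambda^{-2}-R^{-2}},\qquad x^2+y^2\geq\lambda^{-2},$$
where $\lambda=t^{d(e)}$, and on it $m=1/y$. Its circular edge is half of $e$. Thus $m$ equals $t^{d(e)}$ where $e$ crosses its dual arc, and increases from there to both ends of $e$.

Let $k\geq1$, and choose $c\in[t^{k-1/2},2t^{k-1/2}]$ different from all the numbers $R$. The compact surface $\{m\geq c\}$ retracts vertically onto its intersection with $G$. This intersection consists of $G_{A_k}$ and some terminal segments of other edges. Hence each curve of $\partial A_k$ is isotopic to a component of $\{m=c\}$. Within one triangle, this level set has length at most $c/\lambda$ if $\lambda>c$, and at most
$$c\bigl(\lambda^{-1}-\sqrt{\lambda^{-2}-c^{-2}}\bigr)\leq\lambda/c$$
if $\lambda<c$. Both bounds are at most $2t^{-1/2}$, which proves the first assertion.

Now let $\gamma$ be a simple closed geodesic of length $\ell<\delta_0$, so that $\sinh\frac\ell2<1$. Let $h$ generate the stabilizer of a lift of $\gamma$. Let $k$ be the least value of $d$ on the edge-path of $\gamma$, attained on an arc $uv$ crossing the lift. By Lemma~\ref{formulas}b),
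$$\lambda(u,hu)\lambda(v,hv)=P(u)P(v)\sinh^2\tfrac\ell2<\lambda(u,v)^2=t^{2k}.$$
We may thus assume that $\lambda(u,hu)<t^k$. The horoballs $\{Q:Q(h^iu)<t^k\}$ then overlap consecutively, so $\gamma$ is homotopic into $\{m<t^k\}$, which misses $G_{A_k}$. But $\gamma$ is also homotopic into $G_{A_k}$. Therefore $h$ fixes two vertices, and hence an edge, of the tree dual to the lifted boundary of a regular neighborhood of $G_{A_k}$. It follows that $\gamma\in\partial A_k$.
\end{proof}

\section{Touching sides}

Fix a point of $C(G)$ and a multicurve $K$. For a side $\sigma$ of a curve of length $\ell_\sigma$, let $P_\sigma$ be the least value of $P(u)$ over the horocycles $u\in\cB$ in front of a lift $\tilde\sigma$. The minimum exists because only finitely many horocycles, up to the stabilizer of $\tilde\sigma$, have $P(u)$ below a given bound. Put
$$x_\sigma=\frac1{P_\sigma\sinh(\ell_\sigma/2)},\qquad
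\kappa_\sigma=\sinh^2\frac{\ell_\sigma}4,\qquad w_\sigma=w(\ell_\sigma).$$
Let $S_\sigma$ be the boundary circle of the collar on the side $\sigma$.

Suppose that $Q$ lies at signed distance $r=w_\sigma+\rho$ from $\tilde\sigma$. Some horocycle realizing $P_\sigma$ has its foot within $\ell_\sigma/2$ of that of $Q$, so Lemma~\ref{formulas}a) gives
\begin{equation}\label{upper}
m(Q)\leq P_\sigma\bigl(\cosh r\cosh\tfrac{\ell_\sigma}2-\sinh r\bigr)=\frac{\cosh\rho}{x_\sigma}.
\end{equation}
If some horocycle nearest to $Q$ lies behind $\tilde\sigma$, the same lemma gives
\begin{equation}\label{behind}
m(Q)\geq P_{\bar\sigma}\,e^r=\frac{e^\rho}{2\kappa_\sigma x_{\bar\sigma}}.
\end{equation}

\begin{lemma}\label{touch}
Suppose that $\sigma$ and $\tau$ touch.

{\rm a)} We have $\max\{x_\sigma,x_\tau\}\leq\kappa_\sigma x_{\bar\sigma}+\kappa_\tau x_{\bar\tau}$.

{\rm b)} After possibly exchanging $\sigma$ and $\tau$, we have
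$$\max_{S_\sigma}f\geq\min_{S_{\bar\sigma}}f+2w_\sigma.$$
\end{lemma}

\begin{proof}
There are distinct lifts $\tilde\sigma,\tilde\tau$, each in front of the other, and a chord with one end $u$ behind $\tilde\sigma$ and the other end $v$ behind $\tilde\tau$. Both $u$ and $v$ are nearest to the center $Q$ of a polygon containing the chord. Let $w_\sigma+\rho$ and $w_\tau+\rho'$ be the signed distances of $Q$ from the two lifts. Wherever $Q$ lies, their sum is at least the distance between the lifts. Hence $\rho+\rho'\geq0$ by the Collar Lemma. By \eqref{upper} and \eqref{behind},
$$2m(Q)x_\sigma\leq e^\rho+e^{-\rho}\leq e^\rho+e^{\rho'}
\leq2m(Q)(\kappa_\sigma x_{\bar\sigma}+\kappa_\tau x_{\bar\tau}).$$
The same holds for $x_\tau$, proving a).

For b), we may assume that $\rho\geq0$. The ray from $Q$ to the center of $u$ then crosses the whole lifted collar of $\tilde\sigma$ from front to back. Along this ray the signed distance to $u$ decreases at unit speed. It equals $f$ at the start and bounds $f$ from above. Since $f$ is $1$-Lipschitz, $f$ also decreases at unit speed.
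\end{proof}

When $\sigma=\tau$, part a) can be improved by a factor of two.

\begin{lemma}\label{self}
If $\sigma$ touches itself, then $x_\sigma\leq\kappa_\sigma x_{\bar\sigma}$.
\end{lemma}

\begin{proof}
We must show that $P_{\bar\sigma}\leq\kappa_\sigma P_\sigma$. Let $\gamma$ be the curve of $\sigma$, and let $\alpha$ be a segment of a chord along which $\sigma$ touches itself. A regular neighborhood of $\gamma\cup\alpha$ on the side $\sigma$ is an embedded pair of pants. It is incompressible, since geodesics form no bigons. In the corresponding cover of $F$, remove the funnel bounded by $\gamma$, and call the remaining surface $D$. Then $\partial D=\gamma$, and $D$ has two ends, which are separated by $\alpha$. Its universal cover is a convex set $\tilde D\subset\HH$ bounded by lifts of $\sigma$ that point inwards. Fix one of these, $\tilde\sigma$, and let $p\in\cB$ in front of it realize $P_\sigma$.

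Suppose first that $p$ lies behind another boundary line of $\tilde D$. The perpendicular from $\tilde\sigma$ towards $p$ reaches that line after a distance of at least $2w_\sigma$. Hence $P_\sigma\geq e^{2w_\sigma}P_{\bar\sigma}$. This suffices, because $e^{-2w_\sigma}=\tanh^2(\ell_\sigma/4)\leq\kappa_\sigma$.

Otherwise the perpendicular ray stays in $\tilde D$. Its image in $F$ runs out a cusp, so its image in $D$ is proper and tends to one end. Take a unit speed ray in $D$ from $\gamma$ to the other end whose distance from $\gamma$ at each time $t$ is $t$. Such a ray is obtained as a limit of shortest segments. Lift it to start on $\tilde\sigma$, and let $q$ be the horocycle centered at its endpoint and tangent to $\tilde\sigma$. The open horoball of $q$ is the union of the discs of radius $t$ about the points of the ray at time $t$, so it lies in $\tilde D$. Thus $P(q)=1$ with respect to $\tilde\sigma$, and $P(q)\geq1$ with respect to every boundary line of $\tilde D$.

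We may choose the lift so that $|a(p)-a(q)|\leq\ell_\sigma/2$. By Lemma~\ref{formulas}b),
$$\lambda(p,q)^2\leq\kappa_\sigma P_\sigma.$$
The geodesic $pq$ lies in $\tilde D$, and its image in $D$ joins the two ends. It therefore crosses a lift of $\alpha$. This lift extends to a chord whose ends $u,v$ each lie behind a boundary line of $\tilde D$. Lemma~\ref{formulas}b), applied to those lines, shows that $\lambda(q,u)^2$ and $\lambda(q,v)^2$ are at least $P_{\bar\sigma}$. Lemma~\ref{cross} now gives $\lambda(p,q)^2\geq P_{\bar\sigma}$.
\end{proof}

\section{Proof of the main result}

\begin{proposition}\label{lower}
Suppose that $K$ has $k\geq1$ curves and no free side. At any point of $C(G)$, the greatest length $\ell$ of a curve of $K$ satisfies $\cosh\frac\ell2\geq2$. If every curve of $K$ separates $F$, then $\cosh\frac\ell2\geq1+\sec\frac\pi{k+2}$.
\end{proposition}

\begin{proof}
Put $\kappa=\sinh^2\frac\ell4$, so that $\cosh\frac\ell2=1+2\kappa$. Choose a side $\sigma$ with $x_\sigma$ greatest. It touches some side, so $x_\sigma\leq2\kappa x_\sigma$ by Lemma~\ref{touch}a). This is the first assertion.

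Now suppose that all the curves separate. Take a longest sequence of sides $\sigma_1,\dots,\sigma_j$ of distinct curves such that $\sigma_i$ touches $\bar\sigma_{i+1}$ for $i<j$. It describes a simple path in the dual tree of $K$. Among the sides of these $j$ curves, only $\sigma_j$ points into the last component of $F-K$ on this path. Since $\sigma_j$ is not free, maximality forces it to touch itself. Likewise $\bar\sigma_1$ touches itself. Put
$$y_0=x_{\bar\sigma_1},\qquad y_i=\max\{x_{\sigma_i},x_{\bar\sigma_{i+1}}\}\quad(0<i<j),\qquad y_j=x_{\sigma_j},$$
and $y_{-1}=y_{j+1}=0$. Then
$$y_i\leq\kappa(y_{i-1}+y_{i+1})\qquad(0\leq i\leq j),$$
by Lemma~\ref{self} for $i=0,j$ and by Lemma~\ref{touch}a) otherwise. Multiplying by $\sin\frac{(i+1)\pi}{j+2}$ and summing gives $1\leq2\kappa\cos\frac\pi{j+2}$. Since $j\leq k$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
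A multicurve on $F_0^s$ has at most $s-3$ curves, all separating. Thus in every genus, Proposition~\ref{lower} applied to the subsets of $K$ shows that i) implies \eqref{star}. By Lemma~\ref{free}, \eqref{star} implies iv) and iv) implies iii). By Proposition~\ref{realize}, iii) implies ii), which implies i). Hence all five conditions are equivalent.

For optimality, it suffices to find $G$ and a non-empty $K$ without free sides whose lengths tend to $L(F)$ along a sequence in $C(G)$.

\smallskip\noindent{\it Positive genus.}
Triangulate the square once-punctured torus by the two edges $a,b$ of the square and a diagonal $c$, with lambda lengths $1,1,\sqrt2$. Let $\gamma$ be the curve parallel to the other diagonal, which crosses $c,a,c,b$ in turn. If $F\neq F_1^1$, cut along $b$ and insert a triangle with lambda lengths $1,1,\eta$ between the two copies of $b$, where $0<\eta<1$. Its third edge is a loop. Along this loop attach a triangulated surface of genus $g-1$ with $s-1$ further punctures and all lambda lengths equal to $\eta$. Read as Euclidean triangles, none of the triangles is obtuse. All simplicial coordinates are therefore non-negative, and we have a point of $C(G)$ for the dual fatgraph $G$.

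The curve $\gamma$ crosses $c$ twice in the same direction, so its two sides touch each other. To compute its length, start from a lift $u_0v_0$ of $c$. With the inserted triangle placed so that its apex is $v_1$, Lemma~\ref{formulas}c) gives the successive new vertices along a lift of $\gamma$:
\begin{gather*}
v_1=\frac{u_0+v_0}{\sqrt2},\qquad u_1=\sqrt2\,u_0+v_1,\qquad u_2=\frac{u_1+v_1}{\sqrt2}=2u_0+v_0,\\
u_3=u_2+\eta v_1,\qquad v_2=u_3+\sqrt2\,v_1.
\end{gather*}
For $F_1^1$ take $\eta=0$ here. The holonomy sends $(u_0,v_0)$ to $(u_3,v_2)$, so its trace is $4+\sqrt2\,\eta$. This tends to $4=2\cosh\frac{L(F)}2$ as $\eta\to0$.

\smallskip\noindent{\it Genus zero.}
Let $n=s-1\geq3$ and $\frac\pi n<\theta<\frac\pi{n-1}$. Put $\mu=2\cos\theta>0$ and $z_i=\cos((i-\frac n2)\theta)$ for $0\leq i\leq n$. Then $z_{i-1}+z_{i+1}=\mu z_i$. The numbers $z_0,z_n$ are negative and the others are positive.

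Form an ideal polygon with vertices $c_0,\dots,c_n$ as the zigzag strip of triangles $c_{i-1}c_ic_{i+1}$, for $0<i<n$. Its frontier consists of $c_0c_1$, $c_{n-1}c_n$ and the arcs $c_{i-1}c_{i+1}$. Assign lambda lengths by
$$\lambda(c_i,c_{i+1})^2=\frac1{|z_iz_{i+1}|},\qquad
\lambda(c_{i-1},c_{i+1})^2=\frac\mu{|z_{i-1}z_{i+1}|}.$$
In the $i$th triangle, the squared lambda lengths of $c_{i-1}c_i$, $c_ic_{i+1}$, $c_{i-1}c_{i+1}$ are proportional to $|z_{i+1}|$, $|z_{i-1}|$, $z_{i-1}+z_{i+1}$. Each is thus a Euclidean right triangle. The hypotenuse of the first is $c_0c_1$, and that of the last is $c_{n-1}c_n$.

Double the polygon to obtain $F_0^s$. All simplicial coordinates are non-negative, and those of $c_0c_1$ and $c_{n-1}c_n$ vanish. Delete these two arcs and let $G$ be dual to what remains. We have a point of $C(G)$.

For $1\leq i\leq n-2$, let $\gamma_i$ be the double of the common perpendicular of $c_{i-1}c_{i+1}$ and $c_ic_{i+2}$. It separates $c_0,\dots,c_i$ from the other punctures, and these curves form a multicurve $K$. Lemma~\ref{formulas}b), applied to the common perpendicular, shows that the length $\ell$ of $\gamma_i$ satisfies
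$$\sinh^2\frac\ell4=\frac{\lambda(c_{i-1},c_i)\,\lambda(c_{i+1},c_{i+2})}{\lambda(c_{i-1},c_{i+1})\,\lambda(c_i,c_{i+2})}=\frac1\mu.$$
Thus $\cosh\frac\ell2=1+\sec\theta$, and $\ell\to L(F)$ as $\theta\to\pi/n$.

The facing sides of $\gamma_{i-1}$ and $\gamma_i$ touch along $c_{i-1}c_{i+1}$. The quadrilateral from which $c_0c_1$ was deleted has as its other diagonal a loop at $c_2$. This chord crosses $c_0c_1$, so it enters and leaves the twice-punctured disc about $c_0,c_1$ bounded by $\gamma_1$. Hence the side of $\gamma_1$ pointing into that disc touches itself. The same holds at the other end of the strip, so $K$ has no free side.
\end{proof}

\section{The gap between short and long curves}

Fix a point of $C(G)$ at which the curves of a non-empty multicurve $K$ have length less than $\epsilon\leq\delta_0$ and all other simple closed geodesics have length at least $\delta$. Put $N=2g-3+s$, so that $F$ has area $2\pi(N+1)$. For a component $Y$ of $F-K$, let $\osc(Y)$ be the difference between the maximum and the minimum of $f$ on the union of the circles $S_\sigma$ with $\sigma$ pointing into $Y$.

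\begin{lemma}\label{osc}
{\rm a)} If $\osc(Y)\leq2w(\epsilon)$ for all $Y$, then $K$ is the boundary of a screen. If in addition $F-K$ is connected, then every side is free.

{\rm b)} For every $Y$, we have $\osc(Y)\leq9(N+1)+2Nw(\delta)$.
\end{lemma}

\begin{proof}
Order the components by increasing minimum of $f$ on their circles. If two sides touch, then one of them, $\sigma$, satisfies the inequality of Lemma~\ref{touch}b). Since $w_\sigma>w(\epsilon)$, the minimum for the component of $\bar\sigma$ is strictly less than that for the component of $\sigma$. Thus $\sigma$ is not low, and Lemma~\ref{order} applies. If $F-K$ is connected, then all sides are low, so none can touch. This proves a).

Let $T$ be the complement of the cusp regions and of the collars of all simple closed geodesics shorter than $\delta_0$. Take a maximal $\delta_0$-separated subset of $T$. The discs of radius $\delta_0/2$ about its points are embedded and disjoint, and have area $2\pi(\sqrt2-1)$. There are thus at most $(\sqrt2+1)(N+1)$ points, and the balls of radius $\delta_0$ about them cover $T$. Hence $f(T)$ has Lebesgue measure at most $2\delta_0(\sqrt2+1)(N+1)<9(N+1)$.

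The set $T$ has at most $N+1$ components. Any two points of $T\cap Y$ are therefore joined by a path that lies in $T$ except for at most $N$ perpendicular crossings of collars of curves not in $K$. Each crossing has length at most $2w(\delta)$. The image of this path under $f$ is an interval, and b) follows.
\end{proof}

We need one fact about a pair of pants with boundary lengths $\ell_1,\ell_2,\ell_3$, where a cusp has length zero. The distance $D$ between the first two boundary curves satisfies
$$\cosh D=\frac{\cosh\frac{\ell_3}2+\cosh\frac{\ell_1}2\cosh\frac{\ell_2}2}{\sinh\frac{\ell_1}2\sinh\frac{\ell_2}2}.$$
If instead the second is a cusp, the distance $D$ from the first to the cusp region satisfies $e^D=(\cosh\frac{\ell_1}2+\cosh\frac{\ell_3}2)/\sinh\frac{\ell_1}2$. As all $\ell_i\to0$, these formulae give, respectively,
\begin{equation}\label{pants}
D=w(\ell_1)+w(\ell_2)+o(1),\qquad D=w(\ell_1)+o(1).
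\end{equation}

\begin{proof}[Proof of Theorem~\ref{gap}]
Part a) follows from Proposition~\ref{realize}. In part b), $K$ satisfies \eqref{star} by Proposition~\ref{lower}. For $g=0$ we apply Corollary~\ref{separating}. On $F_1^1$ a multicurve has at most one curve, so a subset of $\partial\cA$ is either $\partial\cA$ or $\emptyset=\partial\{E\}$. We prove c) in four steps.

\smallskip\noindent{\it The explicit bound.}
For $\delta\leq\delta_0$ we have $w(\delta)\leq\log(4/\delta)+0.07$. If $\epsilon=\frac1{25}(\delta/400)^N$, then
$$w(\epsilon)\geq\log\frac4\epsilon=(N+1)\log100+N\log\frac4\delta\geq\frac92(N+1)+Nw(\delta).$$
Lemma~\ref{osc} now gives $\epsilon_F(\delta)\geq\epsilon$.

\smallskip\noindent{\it The asymptotic lower bound.}
Fix $0<\theta<1$ and put $\epsilon=4\theta(\delta/4)^N$. Suppose that along a sequence $\delta\to0$ there are fatgraphs $G$ and points of $C(G)$ exhibiting $(\epsilon,\delta)$-short multicurves $K$ that are not boundaries of screens. After passing to a subsequence, there are multicurves $M\supseteq K$ whose lengths tend to zero, while the lengths of all other simple closed geodesics are bounded below.

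Call the components of the complement of the cusp regions and the collars of $M$ {\it pieces}. There are at most $N+1$ of them. By the proof of Lemma~\ref{osc}b), $f$ varies by $O(1)$ on each. If two pieces are joined through $j$ collars of $M-K$, the values of $f$ on them thus differ by at most $2jw(\delta)+O(1)$. On the other hand,
$$2w(\epsilon)=2Nw(\delta)+O(1).$$
By Lemma~\ref{osc}a), some component of $F-K$ must eventually contain $N+1$ pieces. Then $F-K$ is connected and $M$ is a pants decomposition.

By Lemma~\ref{order}, two sides $\sigma,\tau$ of $K$ touch. Name them as in Lemma~\ref{touch}b). That lemma shows that at least $N$ collars of $M-K$ must be crossed to get from $S_{\bar\sigma}$ to $S_\sigma$ in $F-K$. So the pieces form a chain $Y_0,\dots,Y_N$ joined by such collars, with $S_{\bar\sigma}\subset Y_0$ and $S_\sigma\subset Y_N$. Moreover $f$ increases by $2w(\delta)+O(1)$ from each piece to the next.

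Scaling the lengths of all horocycles by a common factor preserves the cell and adds a constant to $f$. Arrange that the longest horocycle, at a cusp $c$ say, has length $2$. Then $f\geq0$ on all pieces, and $f$ vanishes on that horocycle. So $c$ is an end of $Y_0$, and $f=2iw(\delta)+O(1)$ on $Y_i$.

The horocycles miss the collars, so $P_{\bar\sigma}\geq e^{w_\sigma}$. Since $e^{w_\sigma}\sinh(\ell_\sigma/2)=1+\cosh(\ell_\sigma/2)$, we obtain $x_{\bar\sigma}\leq\frac12$. If $\tau\neq\sigma$, then $S_{\bar\tau}$ lies in some $Y_i$ with $i\geq1$, because the three ends of $Y_0$ are $c$, $\bar\sigma$ and the collar leading to $Y_1$. In that case \eqref{upper} with $\rho=0$ shows that $x_{\bar\tau}\to0$. By Lemma~\ref{touch}a) if $\tau\neq\sigma$, and by Lemma~\ref{self} if $\tau=\sigma$,
$$x_\sigma\leq\bigl(\tfrac12+o(1)\bigr)\,\theta^2(\delta/4)^{2N}.$$

Now leave the curve of $\sigma$ on the side $\sigma$ and follow common perpendiculars down the chain to the horocycle at $c$, with detours along the short curves between them. By \eqref{pants}, this path has length at most $w_\sigma+2Nw(\delta)+o(1)$. Its lift from $\tilde\sigma$ ends on a horocycle in front of $\tilde\sigma$, so its length bounds $\log P_\sigma$. Therefore $x_\sigma\geq(\frac12-o(1))(\delta/4)^{2N}$, which contradicts $\theta<1$.

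\smallskip\noindent{\it The asymptotic upper bound.}
Fix $\theta>1$, let $\delta$ be small, and put $\eta=\delta^{2N+1}$. Glue pairs of pants $Y_0,\dots,Y_N$ in a cycle. Join $Y_{i-1}$ to $Y_i$ along a curve $\beta_i$ of length $\delta$, and join $Y_N$ to $Y_0$ along a curve $\gamma$ of length $\ell=4\theta(\delta/4)^N$. There remain $N+1=2(g-1)+s$ ends. Make $s$ of them cusps, including the end $c$ of $Y_0$, and glue the others in pairs along curves of length $\eta$. Give the horocycle at $c$ length $2$ and the other horocycles length $\eta$. Take $G$ as in Theorem~\ref{cells}b).

Let $K$ consist of $\gamma$ and the $g-1$ curves of length $\eta$. Then $F-K$ is connected. By the Collar Lemma, $K$ is $(\epsilon,\delta)$-short in $C(G)$ for every $\epsilon>\ell$. We shall show that the side $\sigma$ of $\gamma$ pointing into $Y_N$ touches itself. If $K$ were the boundary of a screen, then part a) and Lemma~\ref{osc} would show that every side is free. It will therefore follow that $\epsilon_F(\delta)\leq\ell$.

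Fix $r>0$ with $e^{-r}<\log\theta$. Let $S\subset Y_N$ be the circle at depth $r$ in the collar or cusp region of the third end of $Y_N$. Its length is $2e^{-r}+o(1)$. Going along $S$ and then across $\gamma$ to $c$, we find from \eqref{pants} that on $S$,
$$f\leq2e^{-r}+r+2w(\ell)+o(1)<r+2Nw(\delta),$$
because $w(\ell)=Nw(\delta)-\log\theta+o(1)$.

Consider a shortest path from a point of $S$ to the horocycles. The curves and horocycles of length $\eta$ are at distance at least $\log(2/\eta)-r$ from $S$, which is too far. So the path avoids them and ends at the horocycle at $c$. It crosses either the collars of all the $\beta_i$ or the collar of $\gamma$. If it met $\beta_N$, its length would be at least $r+2Nw(\delta)$ in the first case and $r+w(\delta)+2w(\ell)$ in the second. Both are too large. Hence every such path leaves $Y_N$ through $\gamma$.

Lift $S\subset Y_N$ to a line $\tilde S$ in a component $\tilde Y$ of the preimage of $Y_N$. For each lift of $\sigma$ bounding $\tilde Y$, consider the set of points of $\tilde S$ having a nearest horocycle behind that lift. These sets form a locally finite closed cover of $\tilde S$. More than one is non-empty, since a generator of the stabilizer of $\tilde S$ permutes the lifts and fixes none. As $\tilde S$ is connected, two of the sets meet. By Theorem~\ref{cells}b), a chord crosses $\tilde Y$ from one lift of $\sigma$ to another. Thus $\sigma$ touches itself.

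\smallskip\noindent{\it The inequality $\epsilon_F(\delta)<\delta$.}
For $N\geq2$ this follows from the asymptotics. For $N=1$ we have $F=F_1^2$, and we adjust the last example. Start with $\ell=\delta$. Glue so that the perpendiculars from the two cusps have the same foot on $\gamma$ and different feet on $\beta_1$. Measured from the cusp regions, these four perpendiculars have equal length by symmetry. Hence paths between the cusp regions that meet $\beta_1$ exceed the distance between those regions by a definite amount. This persists when $\ell$ is made slightly less than $\delta$.

Take for $S$ a horocycle in the cusp region of $Y_1$ whose length is less than that amount, and then take $\eta$ sufficiently small. Again every shortest path from $S$ to the horocycles of the decoration leaves $Y_1$ through $\gamma$. As before, $\epsilon_F(\delta)\leq\ell<\delta$.
\end{proof}

\section{Closing remarks}

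Both theorems remain true with open cells in place of closed ones. The points of Proposition~\ref{realize} have positive simplicial coordinates on all arcs, and the examples of $\S$7 lie in the open cells that they define. The examples of $\S$6 may be perturbed into the open cell, which is dense in the closed one.

At any point of $C(G)$, the simple closed geodesics shorter than $\delta_0$ are disjoint, so by Theorem~\ref{main} they all lie in the boundary of one screen. For $\epsilon\leq\delta_0$, the multicurves that occur as the full set of simple closed geodesics shorter than $\epsilon$ thus include all boundaries of screens, and each is a subset of such a boundary. When $g=0$ or $F=F_1^1$, this determines them. On the other surfaces, Theorem~\ref{gap}c) shows that for small $\epsilon$ and suitable $G$ some of them are not boundaries of screens. We have not determined exactly which subsets occur. Nor have we treated the partially decorated cells of \cite{LP,P12}.

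\begin{thebibliography}{9}

\bibitem{BE} B. H. Bowditch and D. B. A. Epstein, {\it Natural triangulations associated to a surface}, Topology {\bf 27} (1988), 91--117.

\bibitem{Bu} P. Buser, {\it Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{EP} D. B. A. Epstein and R. C. Penner, {\it Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. {\bf 27} (1988), 67--80.

\bibitem{GP} T. Gauglhofer and H. Parlier, {\it Minimal length of two intersecting simple closed geodesics}, Manuscripta Math. {\bf 122} (2007); arXiv:math/0608049.

\bibitem{LP} D. J. LaFountain and R. C. Penner, {\it Filtered screens and augmented Teichm\"uller space}, Geom. Dedicata {\bf 179} (2015); arXiv:1112.3915.

\bibitem{P87} R. C. Penner, {\it The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. {\bf 113} (1987), 299--339.

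\bibitem{P12} R. C. Penner, {\it Decorated Teichm\"uller theory}, European Mathematical Society, 2012.

\bibitem{P13} R. C. Penner, {\it Tropicalized lambda lengths, measured laminations and convexity}, arXiv:1106.2693.

\bibitem{PM} R. C. Penner and G. McShane, {\it Stable curves and screens on fatgraphs}, RIMS K\^oky\^uroku {\bf 1660}; arXiv:0707.1468.

\end{thebibliography}

\end{document}
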